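\documentclass[pra,reprint,longbibliography]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,braket}
\usepackage[breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Simulating Quantum Many-Body States across Level Crossings\\ with the Fewest Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neural network that turns Hamiltonian parameters into the parameters of an exponential ansatz spares a new calculation for every Hamiltonian. Such surrogates have been trained on restricted parameter regimes, and recent work has shown that a single continuous network must fail on topologically nontrivial families. It has been proposed to combine several networks, but the number required has remained unknown. Here we determine that number, up to a constant factor, for the basic families of many-body physics. For a Hamiltonian with $M$ parameters, $\lfloor M/2\rfloor+1$ affine networks with polynomially bounded weights reach any given energy accuracy on the entire parameter space, degeneracies included. Conversely, networks of any size and architecture are needed in a number proportional to $M$: $\Theta(N^q)$ for $q$-local Hamiltonians on $N$ qubits, even at constant spectral gap, and $\Theta(K^4)$ for two-body fermionic Hamiltonians on $K$ orbitals. For the generic $N$-qubit Hamiltonian the number is exactly $2^N$. A single network covers the $q$-local family when it is given $q\log_2N+O(1)$ ancilla qubits, and this count is optimal.
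\end{abstract}

\maketitle

\section{Introduction}

Potential energy surfaces, phase diagrams and disorder averages all call for the ground states of a whole family of Hamiltonians. Solving each member separately is expensive, which has motivated models that take the couplings as input and return a description of the ground state. The output can be a set of circuit angles \cite{Cervera,Ceroni} or the amplitudes of a neural quantum state \cite{Rende,HamiltonZero}.

The exponential ansatz of the contracted Schr\"odinger equation \cite{Mazziotti,Smart} suits this purpose well, because its exponents contain only the operators already present in the Hamiltonian. Zeng, Zhang, Chen and Benavides-Riveros \cite{Zeng} showed numerically that a feedforward network can learn its parameters, for a generic two-qubit Hamiltonian and for small fermionic chains. They worked in selected regimes and left the entire parameter space, with its crossings and conical intersections, as an open problem. They suggested two remedies: to predict several states and keep the one of lowest energy, or to share the parameter space between two networks.

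The difficulty has a topological origin \cite{Berry,Simon}. Heightman, Orlova, Mantrov and Ustimenko \cite{HamiltonZero,Heightman} proved that one continuous state-vector model is orthogonal to the ground state somewhere in any gapped family whose ground-state line bundle is nontrivial. They also showed that operator-valued models, which amount to states on two copies of the system, escape the obstruction on gapped families. To our knowledge these are the strongest results available. They exclude one network, but they do not say whether two suffice, whether exponentially many are needed, or whether a full second copy is necessary.

In this paper we answer these questions. We prove that about $M/2$ networks cover any Hamiltonian with $M$ parameters, with no assumption on the gap. Our main result is that this order cannot be improved for local qubit Hamiltonians or for two-body fermionic Hamiltonians. The proof places a sphere of dimension proportional to $M$ inside the gapped members of the family, in such a way that antipodal points carry the same Hamiltonian and ground states of opposite sign. Counting continuous branches by topological means goes back to Schwarz and Smale \cite{Schwarz,Smale}, and the discontinuity and topology of unrestricted eigenvector problems were studied in Refs.~\cite{Ziegler,Agrachev}. The new difficulty is to build so large a sphere from few-body terms, where a projector onto the desired state is not available.

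Section~\ref{sec:theory} defines the problem, proves the upper bound and constructs the sphere. Section~\ref{sec:results} applies the construction to qubits and fermions. Section~\ref{sec:conclusions} discusses the scope of the results.

\section{Theory}
\label{sec:theory}

We first specify what it means for several networks to cover a family of Hamiltonians. We then give a cover by affine networks and develop the tools that show it to be optimal.

\subsection{Exponential ansatz with $r$ neural networks}

Consider the Hamiltonians
\begin{equation}
\hat H(\bm f)=\sum_{l=1}^M f_l\,\hat h_l,\qquad \bm f\in\mathcal F=[-1,1]^M,
\label{eq:H}
\end{equation}
with Hermitian $\hat h_l$ and $\|\hat h_l\|\le1$, and let $E_0(\bm f)$ be the ground-state energy. The Hilbert space $\mathcal H$ is either $(\mathbb C^K)^{\otimes N}$, with $K=2$ for $N$ qubits, or its antisymmetric subspace, for $N$ fermions in $K$ orbitals. Three families will be studied.

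(i) In the \emph{generic} family the $\hat h_l$ are all $4^N$ Pauli strings.

(ii) In the \emph{$q$-local} family the $\hat h_l$ are all products of $\hat\sigma^x$, $\hat\sigma^y$ and $\hat n=(1-\hat\sigma^z)/2$ on between one and $q$ distinct qubits. Here $M=\sum_{i=1}^q3^i\binom Ni$, and $q\ge2$ is fixed.

(iii) In the \emph{two-body} family we take the monomials $\hat m=\hat c_i^\dagger\hat c_j$ and $\hat m=\hat c_i^\dagger\hat c_j^\dagger\hat c_k\hat c_l$. The $\hat h_l$ are the Hermitian monomials, together with $\hat m+\hat m^\dagger$ and $i(\hat m-\hat m^\dagger)$ for the others, which satisfy $\hat m^2=0$. Here $M=K^2+\binom K2^2$.

The ansatz with $k$ layers is
\begin{equation}
\ket{\Psi(\bm f)}=e^{\hat B^{(k)}}e^{\hat A^{(k)}}\cdots e^{\hat B^{(1)}}e^{\hat A^{(1)}}\ket\Phi ,
\label{eq:ansatz}
\end{equation}
where each $\hat A^{(i)}$ is an anti-Hermitian and each $\hat B^{(i)}$ a Hermitian combination of the $\hat h_l$. A surrogate network computes their coefficients from $\bm f$ \cite{Zeng}.

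We call any continuous map $\mathcal F\to\mathcal H$ a \emph{branch}. A network with continuous activations defines a branch through Eq.~\eqref{eq:ansatz}, for every $k$ and every trial vector that depends continuously on $\bm f$. So does a neural quantum state conditioned on $\bm f$. The energy error of a nonzero vector is
\begin{equation}
\delta(\Psi,\bm f)=\frac{\bra\Psi\hat H(\bm f)\ket\Psi}{\braket{\Psi|\Psi}}-E_0(\bm f).
\end{equation}
Let $r(\epsilon)$ be the least number of nowhere vanishing branches such that
\begin{equation}
\min_{1\le j\le r}\delta\big(\Psi_j(\bm f),\bm f\big)\le\epsilon\quad\text{for all }\bm f\in\mathcal F.
\end{equation}
This is the first remedy of Ref.~\cite{Zeng}. It also bounds the second, since no assignment of networks to regimes does better than the minimum.

The branches can instead be attached to an ancilla,
\begin{equation}
\ket{\Psi(\bm f)}=\sum_{j=1}^r\ket{\Psi_j(\bm f)}\otimes\ket j ,
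\label{eq:anc}
\end{equation}
so that no selection is needed. Let $N_{\rm a}(\epsilon)$ be the least number of ancilla qubits for which one continuous, nowhere vanishing map of this form has error at most $\epsilon$ on $\mathcal F$, with respect to $\hat H\otimes1$.

We say that $\hat H(\bm f)$ \emph{defeats} $r$ branches if its ground state is nondegenerate and orthogonal to all $r$ vectors $\ket{\Psi_j(\bm f)}$. Every state in their span, and the state \eqref{eq:anc}, then has zero ground-state fidelity and an error of at least the gap. Applying functions of $\hat H(\bm f)$ afterwards does not restore the overlap.

\subsection{Affine networks for the entire parameter space}

The choice $\hat B=-\beta\hat H(\bm f)$ in Eq.~\eqref{eq:ansatz} is imaginary-time evolution \cite{Motta,Zeng}, which converges for a given Hamiltonian from a random initial state \cite{Hartung}. We need one short list of trial states that works for all Hamiltonians at once.

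Draw $N$ independent, uniformly distributed unit vectors $g_i\in\mathbb C^K$. A \emph{random trial state} is their tensor product or, for fermions, their normalized Slater determinant. In families (i)--(iii) it is obtained from a fixed reference, up to a phase, by one constant factor $e^{\hat A}$. Hence
\begin{equation}
\ket{\Psi_j(\bm f)}=e^{-\beta\hat H(\bm f)}\ket{\Phi_j}
\label{eq:affine}
\end{equation}
is an ansatz with $k=1$ whose parameters are affine in $\bm f$.

\begin{theorem}
\label{thm:upper}
Let $r=\lfloor M/2\rfloor+1$ and $\beta\ge1$, and draw $r$ independent random trial states. With probability at least $1/2$, for every $\bm f\in\mathcal F$, both the best of the states \eqref{eq:affine} and their combination \eqref{eq:anc} have error at most
\begin{equation}
\frac{\ln(8\sqrt r)+2M\ln(8\beta M)+2rN\ln(4rK)}{\beta}.
\label{eq:upper}
\end{equation}
In particular, $r(\epsilon)\le\lfloor M/2\rfloor+1$ for all $\epsilon>0$. For $\epsilon\le1$ it suffices to take $\beta=O[\epsilon^{-1}MN\ln(MNK/\epsilon)]$.
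\end{theorem}

\begin{proof}
Put $\tilde H(\bm f)=\hat H(\bm f)-E_0(\bm f)\ge0$. For a unit vector $\Phi$, the function $\beta\mapsto\ln\|e^{-\beta\tilde H}\Phi\|$ is convex and vanishes at $\beta=0$. Its derivative is minus the energy error, so
\begin{equation}
\delta\big(e^{-\beta\hat H}\Phi,\bm f\big)\le-\beta^{-1}\ln\|e^{-\beta\tilde H}\Phi\|.
\label{eq:convex}
\end{equation}
We therefore need a uniform lower bound on the largest of the numbers $a_j(\bm f)=\|e^{-\beta\tilde H(\bm f)}\Phi_j\|$.

We first bound the probability of a small overlap. Let $0<\alpha<1$. For a uniform unit vector $g$ and a fixed unit vector $e$ in $\mathbb C^K$, the probability that $|\braket{g|e}|^2\le y$ is $1-(1-y)^{K-1}\le(K-1)y$. Hence $\mathbb E|\braket{g|e}|^{-2\alpha}\le(K-1)^\alpha/(1-\alpha)$. For a vector $v$ with several tensor factors, the Schmidt decomposition gives $\|(\bra g\otimes1)v\|^2=\|v\|^2\sum_ip_i|\braket{g|e_i}|^2$, where the $p_i$ are probabilities. By Jensen's inequality, contracting one factor multiplies the moment of order $-2\alpha$ of the norm by at most the same constant. Contracting all $N$ factors gives, for every unit $\psi\in\mathcal H$,
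\begin{equation}
\mathbb E\,|\braket{\Phi|\psi}|^{-2\alpha}\le\big[K^\alpha/(1-\alpha)\big]^N .
\label{eq:moment}
\end{equation}
For fermions we used that antisymmetrizing and normalizing $g_1\otimes\cdots\otimes g_N$ can only increase its overlap with an antisymmetric $\psi$.

Choose $\alpha=(2M+1)/(4r)$. Then $1-\alpha\ge1/(4r)$, and the right side of Eq.~\eqref{eq:moment} is at most $\Lambda=(4rK)^N$. Set
\begin{equation}
t=\tfrac18(8\beta M)^{-2M}\Lambda^{-2r},\qquad\eta=t/(2\beta M).
\end{equation}
There is a grid of at most $(2/\eta)^M$ points within distance $\eta$ of every point of $\mathcal F$ in the maximum norm. Fix a ground state $\psi$ at each grid point, so that $a_j\ge|\braket{\psi|\Phi_j}|$ there. By Markov's inequality and independence, the probability that at some grid point all $a_j$ are below $2t$ is at most
\begin{equation}
\Big(\frac{4\beta M}{t}\Big)^{M}\big[(2t)^{2\alpha}\Lambda\big]^r=(8\beta M)^M\Lambda^r\sqrt{2t}=\frac12 .
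\end{equation}

Finally, $\|\tilde H(\bm f)-\tilde H(\bm f')\|\le2M\|\bm f-\bm f'\|_\infty$. Both operators are nonnegative, so Duhamel's formula gives $|a_j(\bm f)-a_j(\bm f')|\le2\beta M\|\bm f-\bm f'\|_\infty$. Outside the bad event, $\max_ja_j\ge2t-2\beta M\eta=t$ on all of $\mathcal F$. Equation~\eqref{eq:convex} bounds the error of the best branch by $\beta^{-1}\ln(1/t)$. Applied to $r^{-1/2}\sum_j\ket{\Phi_j}\otimes\ket j$, it bounds the error of the combination by $\beta^{-1}\ln(\sqrt r/t)$, which is Eq.~\eqref{eq:upper}.
\end{proof}

\subsection{A topological test for $r$ networks}

For the lower bounds we will not need exact ground states. A Hermitian operator $\hat H$ is called \emph{$\Delta$-anchored} at a unit vector $s$, with $\Delta>0$, if
\begin{equation}
\bra\phi\hat H\ket\phi\ge\bra s\hat H\ket s+\Delta\quad\text{for all unit }\phi\perp s.
\end{equation}
By the min-max principle, $\hat H$ then has a nondegenerate ground state and a gap of at least $\Delta$. This ground state is not orthogonal to $s$, because its energy is at most $\bra s\hat H\ket s$.

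Below, $x$ ranges over the unit sphere $S^{p-1}\subset\mathbb R^p$, and ``even'' and ``odd'' refer to $x\mapsto-x$. We use the Borsuk--Ulam theorem in the following form: a continuous odd map $S^{p-1}\to\mathbb R^d$ with $d<p$ has a zero \cite{Matousek}.

\begin{lemma}
\label{lem:BU}
Let $\bm f_x\in\mathcal F$ be continuous and even, and let $s_x\in\mathcal H$ be continuous and odd. Suppose that $\hat H(\bm f_x)$ is $\Delta$-anchored at $s_x$ for all $x\in S^{p-1}$. If $2r<p$, any $r$ branches are defeated by some $\hat H(\bm f_x)$.
\end{lemma}

\begin{proof}
The ground-state projector $\hat P_x$ has rank one and is even. It is continuous because the gap stays open. The $r$ complex numbers $\bra{s_x}\hat P_x\ket{\Psi_j(\bm f_x)}$ thus define a continuous odd map to $\mathbb R^{2r}$, which vanishes at some $x$. Since $\hat P_xs_x\neq0$, this forces $\hat P_x\Psi_j(\bm f_x)=0$ for all $j$.
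\end{proof}

Anchoring survives when a constraint is replaced by an energy penalty. The next statement is a variant of the projection lemma of Kempe, Kitaev and Regev \cite{KKR}.

\begin{lemma}
\label{lem:pen}
Let $\hat\Pi$ be an orthogonal projector, with $\hat H_0\hat\Pi=0$ and $\hat H_0\ge1-\hat\Pi$. Let $\hat W$ be Hermitian with $\|\hat W\|\le w$. Suppose that $\hat\Pi\hat W\hat\Pi$, as an operator on the range of $\hat\Pi$, is $\Delta$-anchored at $s$. If $J\ge2w+2w^2/\Delta+\Delta/2$, then $J\hat H_0+\hat W$ is $\Delta/2$-anchored at $s$.
\end{lemma}

\begin{proof}
Let $e=\bra s\hat W\ket s$, so that $|e|\le w$. For a unit $\phi\perp s$, put $\phi_1=\hat\Pi\phi$ and $\phi_2=\phi-\phi_1$. Then $\phi_1\perp s$, and
\begin{align}
&\bra\phi(J\hat H_0+\hat W)\ket\phi-e\nonumber\\
&\quad\ge\Delta\|\phi_1\|^2-2w\|\phi_1\|\|\phi_2\|+(J-2w)\|\phi_2\|^2\nonumber\\
&\quad\ge\tfrac\Delta2\|\phi_1\|^2+\big(J-2w-\tfrac{2w^2}\Delta\big)\|\phi_2\|^2\ge\tfrac\Delta2 .\nonumber\qedhere
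\end{align}
\end{proof}

\subsection{A sphere of gapped few-body Hamiltonians}

Consider $q$ distinguishable particles, each on $L$ sites, with configurations $\bm a=(a_1,\dots,a_q)$. A superscript $(\mu)$ denotes an operator acting on particle $\mu$. We now show that a fixed hopping term and a variable potential produce a sphere of dimension proportional to $L^q$.

\begin{proposition}
\label{prop:sphere}
Let $q\ge2$ and $L\ge76$. There are an integer $p>L^q/(36q\cdot76^q)$, a real orthogonal projector $\hat Q$ on $\mathbb C^L$, real numbers $V_x(\bm a)$ and unit vectors $s_x$, for $x\in S^{p-1}$, with the following properties. The $V_x(\bm a)$ are continuous and even, with $|V_x(\bm a)|\le2^q$. The $s_x$ are continuous and odd. For a constant $J_q>0$ depending only on $q$, the operator
\begin{equation}
\hat R_x=J_q\sum_{\mu=1}^q\hat Q^{(\mu)}+\sum_{\bm a}V_x(\bm a)\ket{\bm a}\!\bra{\bm a}
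\label{eq:R}
\end{equation}
is $1/(72q)$-anchored at $s_x$, and $\bra{s_x}\hat R_x\ket{s_x}\le0$.
\end{proposition}

The proof borrows two ideas from signal recovery. A pattern of signs is read off from an extremal eigenvector of a signed adjacency matrix, as in angular synchronization \cite{Singer}. The edges of an expander graph are then accessed through the polarization identity, as in the phase retrieval scheme of Alexeev, Bandeira, Fickus and Mixon \cite{Alexeev}.

\begin{proof}
\emph{Step 1: a sparse matrix with a gap.} For each positive integer $\ell$ there is an $8$-regular graph on $\ell^2$ vertices, with loops and multiple edges allowed, whose second adjacency eigenvalue is at most $5\sqrt2$ (Ref.~\cite{GG}; see Theorem~8.2 of Ref.~\cite{HLW}). Take $\ell=\lfloor\sqrt{L/19}\rfloor$ and $m=\ell^2$, so that $L/76\le m\le L/19$. Let $G$ be one half of the identity plus $1/16$ of the adjacency matrix. It is symmetric and positive semidefinite. Its entries are nonnegative, its rows sum to one, and each row has at most nine nonzero entries. Its second eigenvalue is at most $1/2+5\sqrt2/16<17/18$.

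On $(\mathbb C^m)^{\otimes q}$, of dimension $D=m^q$, let $u$ be the normalized constant vector. Then
\begin{equation}
\Gamma=\frac1q\sum_{\mu=1}^qG^{(\mu)}=\ket u\!\bra u+\Gamma',\qquad0\le\Gamma'\le1-\frac1{18q}.
\end{equation}

\emph{Step 2: a sphere of sign patterns.} Put $p=\lfloor D/(36q)\rfloor+1$, which has the claimed size and is at most $D$. Assign distinct real numbers $t_{\bm v}$ to the $D$ basis labels $\bm v=(v_1,\dots,v_q)$. For $x\in S^{p-1}$ let $y_{\bm v}=\sum_{i=1}^px_it_{\bm v}^{\,i-1}$. A nonzero polynomial of degree below $p$ has at most $p-1$ roots. The $p$th smallest of the numbers $|y_{\bm v}|$, which we call $\theta(x)$, is therefore positive. It is also continuous and even. The vector $\xi$ with components
\begin{equation}
\xi_{\bm v}=\frac{y_{\bm v}}{\max\{|y_{\bm v}|,\theta(x)\}}\in[-1,1]
\end{equation}
is continuous and odd in $x$. All but at most $p-1$ of its components equal $\pm1$, so $\|\xi\|^2/D\ge1-1/(36q)$.

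With $\Xi=\operatorname{diag}(\xi)$, define
\begin{equation}
C_x=-\Xi\,\Gamma\,\Xi=-\frac{\ket\xi\!\bra\xi}{D}-\Xi\,\Gamma'\,\Xi .
\end{equation}
Its expectation in $\xi/\|\xi\|$ is at most $-1+1/(36q)$. Its expectation in any unit vector orthogonal to $\xi$ is at least $-1+1/(18q)$. Hence $C_x$ is $1/(36q)$-anchored at $\xi/\|\xi\|$.

\emph{Step 3: from matrix elements to a potential.} In $\mathbb C^m$ introduce the real vectors
\begin{equation}
\ket{b_v}=\frac{\ket v}{\sqrt2},\qquad\ket{b_{vwz}}=\sqrt{\frac{G_{vw}}8}\,\big(\ket v+z\ket w\big),
\end{equation}
where $z=\pm1$ and $(v,w)$ runs over the ordered pairs with $G_{vw}>0$. There are at most $19m\le L$ of them. Add zero vectors to reach $L$, and use their labels $a$ as the sites. The rows of $G$ sum to one, so each of the two groups contributes one half of the identity to $\sum_a\ket{b_a}\!\bra{b_a}$. Thus $T=\sum_a\ket a\!\bra{b_a}$ is an isometry from $\mathbb C^m$ to $\mathbb C^L$, with $T^\dagger\ket a\!\bra aT=\ket{b_a}\!\bra{b_a}$. For any symmetric array $\gamma_{vw}$ we have
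\begin{align}
\ket v\!\bra v&=2\ket{b_v}\!\bra{b_v},\label{eq:pol1}\\
\sum_{v,w}\gamma_{vw}G_{vw}\ket v\!\bra w&=2\sum_{v,w,z}z\,\gamma_{vw}\ket{b_{vwz}}\!\bra{b_{vwz}}.\label{eq:pol2}
\end{align}

Suppose that one entry of $\bm a$ is an edge label $a_\mu=(v_\mu,w,z)$ and that all other entries are vertex labels $a_\nu=v_\nu$. Let $\bm w$ be $\bm v$ with $v_\mu$ replaced by $w$, and set
\begin{equation}
V_x(\bm a)=-\frac{2^q}{q}\,z\,\xi_{\bm v}\,\xi_{\bm w}.
\end{equation}
Set $V_x(\bm a)=0$ for all other $\bm a$, and let $\hat V_x$ be the corresponding diagonal operator. It is continuous and even, with norm at most $2^q$. In the term $G^{(\mu)}$ of $C_x$, apply Eq.~\eqref{eq:pol2} to particle $\mu$ and Eq.~\eqref{eq:pol1} to the others. This gives
\begin{equation}
(T^{\otimes q})^\dagger\,\hat V_x\,T^{\otimes q}=C_x .
\end{equation}

Take $\hat Q=1-TT^\dagger$ and $s_x=T^{\otimes q}\xi/\|\xi\|$. Lemma~\ref{lem:pen} applies with $\hat H_0=\sum_\mu\hat Q^{(\mu)}$, $\hat\Pi=(TT^\dagger)^{\otimes q}$ and $\hat W=\hat V_x$, and gives the claimed anchoring for $J_q=2^{q+1}+72q\,4^q+1$. The expectation of $\hat R_x$ in $s_x$ equals that of $C_x$ in $\xi/\|\xi\|$, which is negative.
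\end{proof}

\section{Results}
\label{sec:results}

We begin with the generic qubit Hamiltonian, the first example of Ref.~\cite{Zeng}. Here every projector belongs to the family, and the count can be found exactly.

\begin{theorem}
\label{thm:generic}
For the generic family, $r(\epsilon)=2^N$ and $N_{\rm a}(\epsilon)=N$ whenever $0<\epsilon<2^N$. The value of $r(\epsilon)$ is attained by feedforward networks and a purely unitary ansatz with $k=1$.
\end{theorem}

\begin{proof}
Let $d=2^N$. For a unit vector $\psi\in S^{2d-1}$, the Hamiltonian $-d\ket\psi\!\bra\psi$ has Pauli coefficients $-\bra\psi\hat h_l\ket\psi\in[-1,1]$. It is even in $\psi$ and $d$-anchored at $\psi$. By Lemma~\ref{lem:BU}, any $r<d$ branches are defeated at gap $d$.

Conversely, use the $d$ basis states $\ket j$ as trial states. We have $\sum_j\|e^{-\beta\tilde H}\ket j\|^2=\operatorname{Tr}e^{-2\beta\tilde H}\ge1$. By Eq.~\eqref{eq:convex}, the best of the normalized states $\ket{\chi_j}\propto e^{-\beta\hat H}\ket j$ has error at most $(\ln d)/(2\beta)$. So does the combination \eqref{eq:anc} of the vectors $e^{-\beta\hat H}\ket j$.

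Since $\braket{j|\chi_j}>0$, we can write $\ket{\chi_j}=\cos\vartheta\ket j+\ket\omega$ with $0\le\vartheta<\pi/2$ and $\braket{j|\omega}=0$. The operator
\begin{equation}
\hat A_j=\frac{\vartheta}{\sin\vartheta}\big(\ket\omega\!\bra j-\ket j\!\bra\omega\big)
\end{equation}
is anti-Hermitian and continuous in $\bm f$, and $e^{\hat A_j}\ket j=\ket{\chi_j}$. Feedforward networks with a continuous nonpolynomial activation approximate continuous functions uniformly on compact sets \cite{Leshno}. Choosing $\beta$ large and approximating the Pauli coefficients of $\hat A_j$ completes the proof.
\end{proof}

The two-qubit problem of Ref.~\cite{Zeng} thus needs exactly four networks. Rescaling the proof by $0.19$ shows that the training regime $|f_l|<0.2$ used there contains, for any three networks, a Hamiltonian of gap $0.76$ that defeats them all.

We turn to local Hamiltonians, for which Theorem~\ref{thm:upper} replaces the exponential count by a polynomial one. The following theorem shows that the degree of this polynomial is optimal.

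\begin{theorem}
\label{thm:local}
For each $q\ge2$ there are constants $c_q,\Delta_q>0$ with the following property. If $N\ge76q$ and $r\le c_qN^q$, any $r$ branches for the $q$-local family are defeated by a real Hamiltonian with gap at least $\Delta_q$. Consequently, for $0<\epsilon<\Delta_q$,
\begin{equation}
r(\epsilon)=\Theta(N^q),\qquad N_{\rm a}(\epsilon)=q\log_2N+O(1),
\end{equation}
with constants that depend only on $q$.
\end{theorem}

\begin{proof}
Form $q$ blocks of $L=\lfloor N/q\rfloor$ qubits, labeled $(\mu,a)$, and call the remaining qubits idle. Let $\hat\nu_\mu=\sum_a\hat n_{\mu a}$, and write $\hat\sigma^+=\ket1\!\bra0=(\hat\sigma^-)^\dagger$. With the data of Proposition~\ref{prop:sphere}, define
\begin{align}
\hat H_{\rm p}&=\sum_\mu\Big[(\hat\nu_\mu-1)^2+\binom{\hat\nu_\mu}{q}\Big]+\sum_{i\ {\rm idle}}\hat n_i,\\
\hat H_x&=\big[(2q)^q+1\big]\hat H_{\rm p}+J_q\sum_{\mu,a,b}Q_{ab}\,\hat\sigma^+_{\mu a}\hat\sigma^-_{\mu b}\nonumber\\
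&\quad+\sum_{\bm a}V_x(\bm a)\,\hat n_{1a_1}\cdots\hat n_{qa_q}.
\end{align}
The operator $\hat H_x$ conserves each $\hat\nu_\mu$ and each idle occupation. In the sector where all $\nu_\mu=1$ and the idle qubits are empty, $\hat H_{\rm p}$ vanishes and $\hat H_x$ equals $\hat R_x$.

In any other sector $H_{\rm p}\ge1$. The hopping term is positive semidefinite because $\hat Q$ is, and the last term is at least $-2^q\prod_\mu\nu_\mu$. Let $\nu$ be the largest of the $\nu_\mu$. If $\nu<q$, then $\nu^q\le q^q$. Otherwise $\nu^q\le q^q\binom\nu q$. In both cases $\prod_\mu\nu_\mu\le q^qH_{\rm p}$, so $\hat H_x\ge H_{\rm p}\ge1$ in that sector. Since $\bra{s_x}\hat R_x\ket{s_x}\le0$, the operator $\hat H_x$ is $1/(72q)$-anchored at $s_x$ on the whole qubit space.

It remains to check that $\hat H_x$ belongs to the family. We have $(\hat\nu_\mu-1)^2=1-\sum_a\hat n_{\mu a}+2\sum_{a<b}\hat n_{\mu a}\hat n_{\mu b}$, and $\binom{\hat\nu_\mu}q$ is the sum of all products of $q$ distinct occupations in the block. Also $|Q_{ab}|\le1$, and $\hat\sigma^+_a\hat\sigma^-_b+\hat\sigma^+_b\hat\sigma^-_a=(\hat\sigma^x_a\hat\sigma^x_b+\hat\sigma^y_a\hat\sigma^y_b)/2$ for $a\ne b$. Up to an additive constant, $\hat H_x$ is therefore a combination of the $\hat h_l$ with coefficients bounded by a constant $\kappa_q$. Dividing by $\kappa_q$ gives a continuous even map $\bm f_x\in\mathcal F$ and $\Delta_q=1/(72q\kappa_q)$.

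Lemma~\ref{lem:BU} now applies to every $r\le L^q/(72q\cdot76^q)$, and $L\ge N/(2q)$. The matching upper bounds follow from Theorem~\ref{thm:upper}, since $M=\Theta(N^q)$.
\end{proof}

For $q=2$, the class addressed by the model of Ref.~\cite{HamiltonZero}, these Hamiltonians have fixed $XY$ couplings, and only their Ising couplings and longitudinal fields vary. The constant gap refers to the normalization (ii). If the Pauli coefficients are required to lie in $[-1,1]$ instead, a further rescaling by $O(N^{q-1})$ gives the same counts at inverse-polynomial gap.

Fermions need one more idea. A two-body potential has only $O(K^2)$ parameters, whereas the family has $\Theta(K^4)$. We use the pair-scattering terms to simulate a four-body potential.

\begin{theorem}
\label{thm:fermi}
There are constants $c,c'>0$ with the following property. Let $N\ge6$ and $L=\lfloor(K-N+6)/8\rfloor\ge76$. If $r\le cL^4$, any $r$ branches for the two-body family are defeated by a real Hamiltonian with gap at least $c'L^{-8}$. Consequently, for large $K$, $6\le N\le K/2$ and $0<\epsilon<c'K^{-8}$,
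\begin{equation}
r(\epsilon)=\Theta(K^4),\qquad N_{\rm a}(\epsilon)=4\log_2K+O(1).
\end{equation}
\end{theorem}

\begin{proof}
Select four blocks $\mu=1,\dots,4$ and four copy blocks $\mu'$, each of $L$ orbitals, with particle numbers $\hat\nu_\mu$ and $\hat\nu_{\mu'}$. Among the remaining orbitals, choose $N-6$ as a core and call the rest idle. Let $\ket{\Omega}$ be the state with only the core filled. Define
\begin{align}
\hat H_0&=\sum_\mu(\hat\nu_\mu-1)^2+\sum_{\mu,a}\hat n_{\mu'a}(1-\hat n_{\mu a})\nonumber\\
&\quad+(\hat\nu_{1'}-\hat\nu_{2'})^2+(\hat\nu_{3'}-\hat\nu_{4'})^2+(\hat\nu_{1'}+\hat\nu_{3'}-1)^2\nonumber\\
&\quad+\sum_{i\ {\rm core}}(1-\hat n_i)+\sum_{i\ {\rm idle}}\hat n_i .
\end{align}
Every term is diagonal, with nonnegative integer values. All terms vanish exactly when the core is full, the idle orbitals are empty, each block holds one particle, and the copy blocks duplicate either blocks $1,2$ or blocks $3,4$. With $\hat F_{\bm a}=\hat c^\dagger_{1a_1}\hat c^\dagger_{2a_2}\hat c^\dagger_{3a_3}\hat c^\dagger_{4a_4}$, the kernel has the orthonormal basis
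\begin{align}
\ket{\bm a,0}&=\hat F_{\bm a}\,\hat c^\dagger_{1'a_1}\hat c^\dagger_{2'a_2}\ket\Omega,\\
\ket{\bm a,1}&=\hat F_{\bm a}\,\hat c^\dagger_{3'a_3}\hat c^\dagger_{4'a_4}\ket\Omega.
\end{align}
We identify it with $(\mathbb C^L)^{\otimes4}\otimes\mathbb C^2$ and denote its projector by $\hat\Pi$.

Take $\hat Q$ and $V_x$ from Proposition~\ref{prop:sphere} with $q=4$, and set
\begin{align}
\hat T_\mu&=\sum_aQ_{aa}\hat n_{\mu a}+\sum_{a\ne b}Q_{ab}\,\hat c^\dagger_{\mu a}\hat c_{\mu b}\big(1+\hat c^\dagger_{\mu'a}\hat c_{\mu'b}\big),\\
\hat U_x&=\sum_{\bm a}\big[V_x(\bm a)-16\big]\,\hat c^\dagger_{3'a_3}\hat c^\dagger_{4'a_4}\hat c_{2'a_2}\hat c_{1'a_1}+{\rm H.c.}
\end{align}
Both are Hermitian and contain at most two-body terms.

Let $\hat T_\mu$ act on a basis state of the kernel. If the copy block $\mu'$ is empty, the one-body hop stays in the kernel and the two-body hop vanishes. If it is occupied, the one-body hop leaves the kernel, while the two-body hop moves the particle together with its copy. Each bilinear replaces a creation operator in place, so no sign arises. Hence $\hat\Pi\hat T_\mu\hat\Pi=\hat Q^{(\mu)}\otimes1$.

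Next let $\hat U_x$ act on $\ket{\bm b,0}$. The annihilators commute as a pair with $\hat F_{\bm b}$ and select $a_1=b_1$ and $a_2=b_2$. The result lies in the kernel only if $a_3=b_3$ and $a_4=b_4$, and it is then $[V_x(\bm b)-16]\ket{\bm b,1}$. Hence $\hat\Pi\hat U_x\hat\Pi=(\hat V_x-16)\otimes\hat\tau$, where $\hat\tau$ exchanges the labels $0$ and $1$.

Put $\hat W_x=J_4\sum_\mu\hat T_\mu+\hat U_x$. For $\tau=+1$ its compression to the kernel is $\hat R_x-16$. For $\tau=-1$ it is $J_4\sum_\mu\hat Q^{(\mu)}+16-\hat V_x\ge0$. The compression is therefore $1/288$-anchored at $s_x\otimes(\ket0+\ket1)/\sqrt2$.

The operator $\hat W_x$ has $O(L^4)$ monomials with bounded coefficients, so $\|\hat W_x\|=O(L^4)$. By Lemma~\ref{lem:pen}, $J\hat H_0+\hat W_x$ is $1/576$-anchored at the same vector, for some $J=O(L^8)$ independent of $x$. Its coefficients are $O(L^8)$, continuous and even. Drop the additive constant and rescale them into $\mathcal F$. Lemma~\ref{lem:BU} gives the first claim. For $N\le K/2$ we have $L=\Theta(K)$, and Theorem~\ref{thm:upper} gives the matching upper bounds.
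\end{proof}

The count is also proportional to $M$ for qubits with few-body couplings of bounded range on a lattice, where $M=\Theta(N)$, provided that arbitrary local fields are allowed. The Hamiltonians $-\frac12\sum_i\bm e_i\cdot\hat{\bm\sigma}_i$, with unit vectors $\bm e_i$, have gap one and a ground-state line bundle $\mathcal L$ over $(S^2)^N$. Up to a sign, $c_1(\mathcal L)$ is the sum of the generators of the $N$ spheres, so $c_1(\mathcal L)^N$ is $\pm N!$ times the top class. If $r$ branches are never defeated, their projections form a nowhere vanishing section of $\mathcal L^{\oplus r}$, whose Euler class $c_1(\mathcal L)^r$ must then vanish \cite{Milnor}. Thus $r\ge N+1$. This bound also holds in family (ii), where it is the better one for small $N$.

All these lower bounds concern the worst Hamiltonian, and they are compatible with the small validation errors reported in Ref.~\cite{Zeng}. Indeed, Eq.~\eqref{eq:moment} with $\alpha=1/2$ and Jensen's inequality give $\mathbb E\ln(1/|\braket{\Phi|\psi}|)\le(N/2)\ln(4K)$. By Eq.~\eqref{eq:convex}, for any probability distribution on $\mathcal F$, some single branch of the form \eqref{eq:affine} has mean error at most $N\ln(4K)/(2\beta)$. An average loss can therefore be made arbitrarily small while the network still misses the ground state of a gapped Hamiltonian entirely.

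\section{Conclusions}
\label{sec:conclusions}

We have determined, up to a constant factor, how many continuous networks a surrogate eigensolver needs to cover the entire parameter space of local qubit and two-body fermionic Hamiltonians. The number is proportional to the number of couplings. The upper bound is attained by the exponential ansatz with one layer and affine networks, and the lower bound holds for any continuous model of the state. This extends the surrogate of Ref.~\cite{Zeng} from selected regimes to all parameters, with a guaranteed error. It also raises the lower bound of two networks implied by Refs.~\cite{HamiltonZero,Heightman} to the optimal order. The second copy of the system used in Ref.~\cite{Heightman} is necessary for generic Hamiltonians, but for few-body Hamiltonians logarithmically many ancilla qubits are enough.

These results concern what a surrogate can represent. They do not make the non-unitary factor in Eq.~\eqref{eq:affine} cheap to apply, and an efficient general method is not expected, since the local Hamiltonian problem is QMA-complete \cite{KKR}. The constants in Theorems~\ref{thm:local} and \ref{thm:fermi} are small and have not been optimized. It remains open whether the ratio $r(\epsilon)/M$ approaches $1/2$ in these families, and whether the fermionic lower bound holds at constant gap.

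\section*{Data availability statement}

This work is analytical, and no data were generated.

\end{document}
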